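# A short proof of the splitting theorem for the mapping class group of $\#_n\,S^2\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle, Broaddus and Putman proved that the mapping class group of $\#_n\,S^2\times S^1$ is the semidirect product of its twist subgroup and the stabilizer of a framing, which is isomorphic to $\operatorname{Out}(F_n)$. Their proof rests on Laudenbach's theorem that homotopic sphere systems are isotopic. We give a short, complete proof that avoids this theorem. The main step is a peak reduction argument for isotopy classes of sphere systems.

## 1. Introduction

Let $M$ be the connected sum of $n\ge1$ copies of $S^2\times S^1$. Let $G=\operatorname{Mod}(M)$ be the group of isotopy classes of its orientation-preserving diffeomorphisms, and let $\rho\colon G\to\operatorname{Out}(F_n)$ be the action on $\pi_1M=F_n$.

Let $r_t\in SO(3)$, $0\le t\le1$, be one full turn about an axis, stationary near $t=0,1$. The *twist* about an embedded sphere is $(x,t)\mapsto(r_tx,t)$ on a collar $S^2\times[0,1]$ and the identity elsewhere. Its mapping class depends only on the isotopy class of the sphere, and has order at most $2$ because $\pi_1SO(3)=\mathbb Z/2$. The twists generate a subgroup $\operatorname{Twist}(M)$ of $G$.

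**Theorem** (Brendle–Broaddus–Putman [BBP]). *Let $\sigma$ be the homotopy class of any trivialization of $TM$, and let $G_\sigma$ be its stabilizer in $G$. Then:*

1. $G=\operatorname{Twist}(M)\rtimes G_\sigma$;
2. $\operatorname{Twist}(M)\cong H^1(M;\mathbb Z/2)$ *as a $G$-module;*
3. $\rho$ *restricts to an isomorphism* $G_\sigma\cong\operatorname{Out}(F_n)$.

### Previous work

Gluck [Gl] computed the group for $n=1$. Whitehead [Wh] showed that $\rho$ is onto. Laudenbach [L1, L2] showed that its kernel is $\operatorname{Twist}(M)\cong(\mathbb Z/2)^n$.

The simplest proof of the Theorem that I know of is that of [BBP]. It shows that a diffeomorphism acting trivially on $\pi_1$ acts trivially on $\pi_2$. It then applies Laudenbach's homotopy-implies-isotopy theorem [L2, Theorem III.1.3 and Lemma V.4.2], whose proof it omits as lengthy. Finally it splits $\rho$ using crossed homomorphisms.

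Hatcher and Wahl [HW, Appendix] use the same theorem of Laudenbach to identify the kernel. The recent survey [B+, §10] follows [HW] and [BBP]. Robinson Arrieta [RA] uses [BBP] to compute the splitting on generators.

### What is new

We remove both the homotopy-implies-isotopy theorem and the analysis of $\pi_2$. In their place we define an integer height on isotopy classes of sphere systems and show that it has a unique minimum (§4). The topology needed for this is an innermost-disc surgery and a description of spheres in a holed $3$-sphere. The rest follows from one inequality for cuts in a graph. We assume no result of [L1], [L2] or [BBP], and no presentation of $\operatorname{Aut}(F_n)$.

Peak reduction is Whitehead's idea [Wh], developed in [HL], [Mc] and [CV], and Lemma 4 is modelled on those arguments. The new point is to apply it to *isotopy* classes, so that it produces isotopies. The surgery in Lemma 2 is standard (compare [Ha]), and so is Lemma 1(a), which also appears in [BBP]. The two invariants of framings in §5 are those of [BBP], who credit the approach to Krylov, Crowley and Krannich. There we only shorten the argument.

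### Classical results used

- **Alexander** [Al]: a smooth $2$-sphere in $S^3$ bounds a ball on each side.
- **Smale** [Sm] and **Cerf** [C2]: $\operatorname{Diff}^+(S^2)$ and $\operatorname{Diff}^+(S^3)$ are connected. Cerf's theorem is the case $n=0$ of the Theorem, and [BBP] also assumes it.
- **Nielsen** [Ni]: for a basis $a_1,\dots,a_n$, the group $\operatorname{Aut}(F_n)$ is generated by the transpositions of basis elements, their inversions, and, if $n\ge2$,
$$\mu\colon(a_1,a_2,a_3,\dots)\mapsto(a_1a_2^{-1},a_2^{-1},a_3,\dots).$$
All of these are involutions. The usual generator $a_1\mapsto a_1a_2$ is $\mu$ followed by the inversion of $a_2$.
- **Hopf** [Mi, §7]: a map $M\to S^3$ of degree zero is null-homotopic.

We also use standard differential topology [C1, Pa]: transversality, uniqueness of collars, and isotopy extension in its fibration form. Recall that the space of orientation-preserving embeddings of $k$ disjoint balls in an oriented $3$-manifold without boundary is weakly equivalent to the space of $k$ distinct ordered points with positive frames. In a connected manifold, any two such embeddings are therefore related by a compactly supported isotopy. This is the *disc theorem*.

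## 2. Holed spheres

A *holed sphere* is a manifold diffeomorphic to $X=S^3\setminus\operatorname{int}\mathcal B$, where $\mathcal B$ is a union of $k$ disjoint closed balls. A sphere in the interior of $X$ divides the set of boundary components into two complementary subsets. We say that it *cuts off* each of them.

**Lemma 1.**

(a) *A diffeomorphism of $S^3$ that preserves orientation and fixes $\mathcal B$ pointwise is isotopic rel $\mathcal B$ to a product of twists about boundary-parallel spheres, supported in any given collar of $\partial X$.*

(b) *Two spheres in $X$ that cut off the same subset are ambient isotopic rel $\mathcal B$.*

(c) *Any two subsets $P\subseteq Q$ are cut off by disjoint spheres.*

*Proof.* (a) Consider the fibration
$$\operatorname{Diff}^+(S^3\text{ rel }\mathcal B)\longrightarrow\operatorname{Diff}^+(S^3)\longrightarrow\operatorname{Emb}^+(\mathcal B,S^3).$$
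By Cerf's theorem, $\pi_1$ of the base maps onto $\pi_0$ of the fibre. The base is weakly equivalent to $\operatorname{Conf}_k(S^3)\times SO(3)^k$. The first factor is simply connected, being the complement of codimension-$3$ diagonals in $(S^3)^k$. So $\pi_1$ of the base is generated by full turns of single balls. Tapering such a turn off in a collar gives an ambient isotopy that ends at the corresponding twist.

(b) Let $A$ and $A'$ be the spheres. By Alexander's theorem and the disc theorem, some $g\in\operatorname{Diff}^+(S^3)$ takes each side of $A$ to the side of $A'$ containing the same balls of $\mathcal B$. Applying the disc theorem in each side of $A'$, we may assume that $g$ fixes $\mathcal B$ pointwise. By (a), $g$ is isotopic rel $\mathcal B$ to a map supported away from $A$. Hence $A'=g(A)$ is isotopic to $A$.

(c) Join the balls of $Q$ by a tree of arcs and thicken, to get a ball enclosing exactly these. Inside it, do the same for $P$. For an empty subset use a small ball. ∎

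## 3. Cut systems

We build $M$ from a holed sphere $X_0$ by gluing its $2n$ boundary spheres $S_i^\pm$ in pairs. This gives spheres $S_i\subset M$; put $\Sigma_0=\{S_1,\dots,S_n\}$. Fix a basepoint $*$ off these spheres. Let $a_i$ be a based loop that crosses $\Sigma_0$ exactly once, leaving $X_0$ through $S_i^-$ and returning through $S_i^+$. These loops form a basis of $\pi_1(M,*)$. In §§3–4, all spheres miss $*$, and all isotopies are ambient and fix $*$.

A *cut system* is a set $\Sigma$ of $n$ disjoint spheres whose classes form a basis of $H_2(M;\mathbb Z/2)$. If $S\in\Sigma$ and $A$ is a sphere disjoint from $\Sigma$, write $\Sigma-S+A$ for the result of replacing $S$ by $A$. This is a cut system exactly when the $[S]$-coordinate of $[A]$ is nonzero, and we then call the replacement an *exchange*. Exchanges are reversible. Let $\Gamma$ be the graph whose vertices are the isotopy classes of cut systems and whose edges are given by exchanges.

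**Lemma 2.** *The graph $\Gamma$ is connected.*

*Proof.* Let $\Sigma$ and $\Sigma'$ be transverse cut systems. We induct on the number of intersection circles. If there are none, the Steinitz exchange lemma turns $\Sigma$ into $\Sigma'$ one sphere at a time.

Otherwise take an innermost disc $D\subset\Sigma'$, with $\partial D\subset S\in\Sigma$. A thin neighbourhood of $S\cup D$ is bounded by a parallel copy of $S$ and two other spheres $A_1,A_2$. Each $A_i$ misses $\Sigma$ and meets $\Sigma'$ in fewer circles than $S$ does. Since $[A_1]+[A_2]=[S]$, one of them can be exchanged for $S$. ∎

Let $X_\Sigma$ be $M$ cut along $\Sigma$. It has two boundary spheres $S^\pm$ for each $S\in\Sigma$. Put
$$L=\{*\}\cup\{S^+,S^-:S\in\Sigma\}.$$
Say that $P\subseteq L$ *splits* $S$ if it contains exactly one of $S^+,S^-$.

Suppose that $X_\Sigma$ is a holed sphere, and treat $*$ as one more, very small, hole. If $A$ cuts off $P$, then $[A]$ is the sum of the classes of the spheres that $P$ splits. So $A$ can be exchanged for $S$ exactly when $P$ splits $S$. In that case $X_{\Sigma-S+A}$ is obtained by cutting $X_\Sigma$ along $A$ into two holed spheres (Alexander) and gluing one to the other along $S^\pm$. The result is again a holed sphere (Smale).

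Starting from $\Sigma_0$, Lemma 2 now shows that **every $X_\Sigma$ is a holed sphere**. By Lemma 1(b), the vertex $\Sigma-S+A$ depends only on $S$ and the partition $\{P,L\setminus P\}$. We denote it by $\Sigma(S,P)$. Thus **the neighbours of $\Sigma$ are the vertices $\Sigma(S,P)$ with $P$ splitting $S$**.

## 4. A height with a unique minimum

Let $\Lambda$ be the preimage of $*$ in the universal cover $\widetilde M$. Call the lifts of the loops $a_i$ *Cayley edges*; their endpoints lie in $\Lambda$. A sphere $A\subset M$ lifts to a sphere $\widetilde A$, which separates $\widetilde M$ into two sides. Define
$$w(A)=\#\{\text{Cayley edges whose endpoints lie on opposite sides of }\widetilde A\}.$$
This is finite because $\widetilde A$ is compact, and deck transformations show that it does not depend on the lift. The *height* of a cut system is
$$h(\Sigma)=\sum_{S\in\Sigma}w(S).$$

Suppose that a diffeomorphism $f$ fixes $*$ and acts trivially on $\pi_1(M,*)$. Then it has a lift fixing $\Lambda$ pointwise, so
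$$w(f(A))=w(A).\tag{1}$$
In particular, $h$ is well defined on the vertices of $\Gamma$.

**Lemma 3.** *Fix a cut system $\Sigma$. If $A\subset X_\Sigma$ cuts off $P\subseteq L$, then $w(A)$ depends only on $P$. Writing it as $w(P)$, we have*
$$w(P\cap Q)+w(P\cup Q)\le w(P)+w(Q).\tag{2}$$
*For $\Sigma=\Sigma_0$ we have $w(P)=|P|$ whenever $*\notin P$. In particular $w(S_i)=1$ and $h(\Sigma_0)=n$.*

*Proof.* Since $X_\Sigma$ is simply connected and every sphere in $\widetilde M$ separates, $X_\Sigma$ lifts to an embedded copy $\widetilde X$. Its complement has one component behind each boundary sphere. Label the point of $\Lambda$ in $\widetilde X$ by $*$, and label every other point of $\Lambda$ by the boundary sphere behind which it lies.

Lifting $A$ into $\widetilde X$, we see that $w(A)$ counts the Cayley edges with exactly one endpoint labelled in $P$. Inequality (2) holds edge by edge. An edge counted on the left is counted at least once on the right. An edge counted twice on the left runs from $P\cap Q$ to the complement of $P\cup Q$, so it is counted twice on the right.

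For $\Sigma_0$, each Cayley edge crosses exactly one lifted sphere, and each lifted sphere is crossed by exactly one Cayley edge. So just $2n$ edges have two different labels, one joining $*$ to each $S_i^\pm$. This gives $w(P)=|P|$. ∎

**Lemma 4 (peak reduction).** *Let $\Sigma_1,\Sigma_2$ be neighbours of $\Sigma$, neither higher than $\Sigma$ and at least one strictly lower. Then they are joined by a path whose interior vertices are all strictly lower than $\Sigma$.*

*Proof.* Write $\Sigma_1=\Sigma(S,P)$ and $\Sigma_2=\Sigma(T,Q)$. We may replace $P$ or $Q$ by its complement. The hypothesis gives
$$w(P)+w(Q)<w(S)+w(T).\tag{3}$$

*Nested case: one of $P,Q$ contains the other.* By Lemma 1(c), we can cut off $P$ and $Q$ by disjoint spheres $A$ and $B$. If $S=T$, then $\Sigma_1$ and $\Sigma_2$ are adjacent.

If $S\ne T$, omit the other $n-2$ spheres from the notation, so that
$$\Sigma=\{S,T\},\qquad\Sigma_1=\{A,T\},\qquad\Sigma_2=\{S,B\}.$$
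Modulo the omitted spheres, $H_2(M;\mathbb Z/2)$ is $(\mathbb Z/2)^2$, where any two distinct nonzero vectors form a basis.

- If $[A]\ne[B]$ in this quotient, then $\{A,B\}$ is a cut system. It is strictly lower than $\Sigma$ by (3).
- If $[A]=[B]$ in this quotient, then $\{B,T\}$ and $\{S,A\}$ are cut systems. Their heights add up to $h(\Sigma_1)+h(\Sigma_2)<2h(\Sigma)$, so one of them is strictly lower than $\Sigma$.

Either way, the lower system is adjacent to both $\Sigma_1$ and $\Sigma_2$.

*General case.* By symmetry, assume $w(S)\le w(T)$. For any choice of complements, (2) and (3) give
$$w(P\cap Q)+w(P\cup Q)<w(S)+w(T)\le2w(T).\tag{4}$$

- If $P$ splits $T$, choose complements so that $T^+\in P\cap Q$. Then $P\cap Q$ and $P\cup Q$ both split $T$. By (4), one of $\Sigma(T,P\cap Q)$ and $\Sigma(T,P\cup Q)$ is strictly lower than $\Sigma$.
- Otherwise choose $P$ to contain neither of $T^\pm$, and choose $Q$ to contain whichever of $S^\pm$ lies in $P$. Then $P\cap Q$ splits $S$ and $P\cup Q$ splits $T$. By (4), one of $\Sigma(S,P\cap Q)$ and $\Sigma(T,P\cup Q)$ is strictly lower than $\Sigma$.

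Call this lower neighbour $\Sigma_3$. Its defining subset is nested with both $P$ and $Q$. Apply the nested case to $\Sigma_1,\Sigma_3$ and to $\Sigma_3,\Sigma_2$, and concatenate the paths. ∎

**Proposition 5.** *The only vertex of $\Gamma$ of height at most $n$ is $\Sigma_0$.*

*Proof.* Join $\Sigma_0$ to such a vertex by a path, using Lemma 2. Choose the path to minimize first its greatest height $m$, and then the number of times $m$ is attained. If $m>n$, the first vertex of height $m$ is interior and has a strictly lower predecessor. Lemma 4 lets us bypass it, contradicting minimality. So the whole path has height at most $n$.

By Lemma 3, a neighbour $\Sigma_0(S_i,P)$, written with $*\notin P$, has height $n-1+|P|$. If this is at most $n$, then $P$ is $\{S_i^+\}$ or $\{S_i^-\}$. Such a set is cut off by a parallel copy of $S_i$, so the neighbour is $\Sigma_0$ itself. Hence the path never leaves $\Sigma_0$. ∎

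## 5. Proof of the Theorem

Let $K=\ker\rho$, and let $\tau_i$ be the twist about $S_i$. The $\tau_i$ have disjoint supports, so they commute.

**Step 1: $K=\operatorname{Twist}(M)=\langle\tau_1,\dots,\tau_n\rangle$.**

A twist fixes the arc $\{p\}\times[0,1]$ in its collar, where $p$ is on the axis of rotation. Any loop based outside the collar can be homotoped to meet the collar only along this arc. Thus $\operatorname{Twist}(M)\subseteq K$.

Conversely, represent a class in $K$ by a diffeomorphism $f$ fixing $*$. After dragging $*$ around a loop, we may assume that $f$ acts trivially on $\pi_1(M,*)$. By (1), $h(f(\Sigma_0))=n$. By Proposition 5, we may therefore isotope $f$ so that $f(\Sigma_0)=\Sigma_0$.

The map $f$ fixes the class of each $a_j$, and $a_j\cdot S_i=\delta_{ij}$. So $f$ preserves each $S_i$ with its co-orientation, and hence with its orientation. By Smale's theorem and uniqueness of collars, we may isotope $f$ to be the identity near $\Sigma_0$. Lemma 1(a), applied to $X_0$, now shows that $f$ is isotopic to a product of the $\tau_i$.

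**Step 2: $\rho$ is onto.**

An ordered, co-oriented cut system $\Sigma$ has a *dual basis* of $\pi_1(M,*)$. Its $i$th element crosses the $i$th sphere once, positively, and misses the others.

Some orientation-preserving diffeomorphism fixing $*$ takes $(a_i)$ to this basis. To construct it, match the collars of $\Sigma_0$ with those of $\Sigma$, respecting order, orientation and co-orientation. The complements are holed spheres, so the matching extends over them by Smale's theorem and the disc theorem. Finally move the image of $*$ back to $*$ within $X_\Sigma$.

Reordering $\Sigma_0$ and changing co-orientations thus realizes the transpositions and inversions. For $\mu$, exchange $S_2$ for a sphere $A$ cutting off $\{S_1^+,S_2^+\}$, co-oriented away from $*$. Let $(b_i)$ be the dual basis of $(S_1,A,S_3,\dots,S_n)$. Reading off crossings gives $a_1=b_1b_2^{-1}$, $a_2=b_2^{-1}$, and $a_i=b_i$ for $i>2$. That is, $b_i=\mu(a_i)$. By Nielsen's theorem, $\rho$ is onto.

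Both $K$ and $G/K$ are now generated by elements of order at most $2$. Hence
$$\operatorname{Hom}(G,\mathbb Z)=0.\tag{5}$$

**Step 3: the stabilizer of $\sigma$.**

Negating a trivialization does not change its stabilizer, so we may assume that $\sigma$ is positively oriented. Two positive trivializations $\alpha,\beta$ differ by a map $u\colon M\to GL_3^+(\mathbb R)\simeq SO(3)$, where $\beta=\alpha u$. Put
$$c(\alpha,\beta)=u_*\in\operatorname{Hom}(H_1M,\mathbb Z/2)=H^1(M;\mathbb Z/2),\qquad d(\alpha,\beta)=\deg u\in\mathbb Z.$$
These depend only on the homotopy classes of $\alpha$ and $\beta$, and have three properties.

- *They are additive:* $c(\alpha,\gamma)=c(\alpha,\beta)+c(\beta,\gamma)$, and likewise for $d$. Indeed, by the Künneth formula, pointwise multiplication of maps to $SO(3)$ adds the induced maps on $H_1$. It also adds degrees, since $SO(3)$ is a rational homology sphere.
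- *They are natural:* $c(g\alpha,g\beta)=g\cdot c(\alpha,\beta)$ and $d(g\alpha,g\beta)=d(\alpha,\beta)$ for $g\in G$. Indeed, pushing forward by $g$ replaces $u$ by $u\circ g^{-1}$.
- *If both vanish, then $\alpha\simeq\beta$.* Indeed, $u$ then lifts to a map $M\to S^3$ of degree zero, and Hopf's theorem applies.

By the first two properties, $g\mapsto d(\sigma,g\sigma)$ is a homomorphism $G\to\mathbb Z$. It vanishes by (5). Setting $\theta(g)=c(\sigma,g\sigma)$, we obtain
$$G_\sigma=\theta^{-1}(0),\qquad\theta(gg')=\theta(g)+g\cdot\theta(g').\tag{6}$$
Since $K$ acts trivially on $H^1(M;\mathbb Z/2)$, it follows that
$$\theta(kg)=\theta(k)+\theta(g)\qquad(k\in K,\ g\in G).\tag{7}$$

**Step 4: $\theta|_K$ is an isomorphism onto $H^1(M;\mathbb Z/2)$.**

Choose the loop $a_j$ to cross the collar of $S_j$ once, along $\{p\}\times[0,1]$, and to miss the other collars. Then $\tau_i$ fixes $a_j$ pointwise. Along $a_j$, the map $u$ comparing $\sigma$ with $\tau_i\sigma$ is therefore the matrix of $D\tau_i$ in a frame field representing $\sigma$.

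This matrix is the identity outside the collar of $S_i$. Along the arc in that collar it is $e_t^{-1}r_te_t$, where $e_t$ is the change from our frame to the product frame. The homotopy $e_{st}^{-1}r_te_{st}$, $0\le s\le1$, shows that this loop is essential. Hence $\theta(\tau_i)(a_j)=\delta_{ij}$.

By (7), $\theta|_K$ is a homomorphism, and we have just shown that it is onto. Since $|K|\le2^n$ by Step 1, it is an isomorphism.

**Conclusion.** By (7) and Step 4, each coset $Kg$ contains exactly one zero of $\theta$, that is, exactly one element of $G_\sigma$. So $G=K\rtimes G_\sigma$. With Steps 1 and 2, this proves parts 1 and 3. Finally, for $k\in K$ and $g\in G$, equations (7) and (6) give
$$\theta(gkg^{-1})+\theta(g)=\theta(gk)=\theta(g)+g\cdot\theta(k).$$
Thus the isomorphism $\theta|_K$ is $G$-equivariant, which proves part 2. ∎
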